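\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\tC}{\tilde C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\title[Equations of minimal order for maps and constellations]{Differential equations of minimal order for maps and constellations with bounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonzom recently showed that bipartite maps of arbitrary genus with face degrees at most $d$ are counted by a system of $d-1$ differential equations in the size variable. We prove that the series of rooted maps satisfies a single algebraic differential equation of order $2d-2$, and none of smaller order. More generally, we find the exact minimal order for all rationally weighted double Hurwitz numbers with bounded ramification over the two distinguished points. This includes general maps, hypermaps, constellations and monotone Hurwitz numbers. All these numbers are computed by the same four explicit quadratic recurrences.
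\end{abstract}

\maketitle

\section{Introduction}

A map on an oriented surface can be encoded by permutations whose product is the identity. Through this encoding, integrable hierarchies give short recurrences that count maps in all genera at once. They were found for triangulations by Goulden and Jackson \cite{GJ}, for bipartite quadrangulations by Carrell and Chapuy \cite{CC}, and for bipartite maps by Kazarian and Zograf \cite{KZ}. Each expresses an ordinary differential equation in the size variable.

It is harder to keep track of face degrees. Louf \cite{Louf} does so for constellations, with an equation that also shifts the vertex weights. For bipartite maps with face degrees at most $d$, Bonzom \cite{Bon} removed the shifts and obtained a triangular system of $d-1$ recurrences, coming from $d-1$ coupled differential equations. We answer three questions raised by this result. Does it extend beyond bipartite maps? Can the recurrences be written explicitly for all $d$? What is the least order of a single equation?

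\subsection*{Hypergeometric tau functions}
Fix integers $m,r\ge0$ and $d,e\ge1$. Let $\KK$ be the field of rational functions over $\QQ$ in $u_1,\dots,u_m$, $v_1,\dots,v_r$, $p_1,\dots,p_d$, $q_1,\dots,q_e$. Set $p_i=0$ for $i>d$, $q_j=0$ for $j>e$, and
\[
N(w)=\prod_{i=1}^m(w+u_i),\qquad D(w)=\prod_{j=1}^r(w+v_j),\qquad G=N/D .
\]
We study the tau function of Orlov and Scherbin \cite{OS},
\begin{equation}\label{tau}
\tau=\sum_\lambda t^{|\lambda|}s_\lambda(p)s_\lambda(q)\prod_{\square\in\lambda}G(c(\square)),\qquad F=\ln\tau\in\KK[[t]].
\end{equation}
Here $s_\lambda$ is the Schur function written in power sums and $c(\square)$ is the content of a cell. We put $\theta=t\,d/dt$ and $\theta F=\sum_{n\ge1}f_nt^n$. The series $F$ generates connected weighted double Hurwitz numbers \cite{GH}. In particular, for $r=0$ one has \cite{GJ,GH}
\begin{equation}\label{perm}
\tau=\sum_{n\ge0}\frac{t^n}{n!}\sum_{\substack{\sigma_1,\dots,\sigma_m,\pi,\pi'\in\mathfrak S_n\\ \sigma_1\cdots\sigma_m\pi\pi'=1}}u_1^{\ell(\sigma_1)}\cdots u_m^{\ell(\sigma_m)}\,p_\pi\,q_{\pi'},
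\end{equation}
where $\ell$ counts cycles and $p_\pi$ has one factor $p_i$ per cycle of length $i$. Then $f_n$ counts rooted connected objects of size $n$, and Euler's formula recovers the genus from the weights. The setting of \cite{Bon} is $m=2$, $r=0$, $e=1$. There $q_1$ only rescales $t$ and can be set to $1$.

\subsection*{Main result}
The \emph{order} $\ord y$ of $y\in\KK[[t]]$ is the least $n$ such that $P(t,y,\theta y,\dots,\theta^ny)=0$ for some non-zero polynomial $P$ over $\KK$. It equals the transcendence degree of $\KK(t)(y,\theta y,\dots)$ over $\KK(t)$.

\begin{thm}\label{thm:main}
For all $m,r\ge0$ and $d,e\ge1$,
\[
\ord(\theta F)=2\nu,\qquad\text{where}\quad \nu=\max(mde-d-e,\ rde).
\]
Consequently, for large $n$ the coefficients obey a single recurrence $I(n)f_n=R_n(f_1,\dots,f_{n-1})$, where $I\in\KK[n]$ is non-zero of degree at most $2\nu$ and the $R_n$ are polynomials of bounded degree.
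\end{thm}

Here are some cases. The third row is the specialization $q_1=0$, justified at the end of Section~\ref{sec:irregular}.
\[
\begin{array}{|l|c|c|}\hline
\text{model}&(m,r,e)&\text{minimal order}\\ \hline
\text{bipartite maps, face degrees}\le d&(2,0,1)&2d-2\\
m\text{-constellations, face degrees}\le d\ \ (m\ge2)&(m,0,1)&2(m-1)d-2\\
\text{general maps, face degrees}\le d\ \ (d\ge2)&(1,0,2)&2d-4\\
\text{hypermaps, degree bounds }d,e\ge2&(1,0,e)&2(de-d-e)\\
\text{monotone double Hurwitz numbers}&(0,1,e)&2de\\ \hline
\end{array}
\]
For $r=0$ the upper bound survives any specialization of the weights, although special weights can have smaller order.

We do not give the minimal equation in closed form. It is obtained by elimination from a system that is fully explicit. Let $\bb_1,\bb_2,\dots$ be the standard column vectors and $S$ the shift matrix, $S\bb_i=\bb_{i+1}$, in size $d$ or $e$ according to context. Let $\bp$ be the row $(p_1,\dots,p_d)$ and $\bq$ the column $(q_1,\dots,q_e)^T$. Define
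\[
C(w)=S+\frac{\bb_1\bp}{w},\qquad \tC(w)=S^T+\frac{\bq\bb_1^T}{w},\qquad E(w)=D(w)\tC(w)^{-1}.
\]
Since $\det\tC=\pm q_e/w$, the matrix $E$ is polynomial in $w$, and it is invertible at non-zero integers.

\begin{thm}\label{thm:rec}
There are matrices $\beta_n$ and $\gamma_n$ over $\KK$, of sizes $d\times e$ and $e\times d$, and matrices $M_n^{ij}$ over $\KK[w]$, of degree at most $\max(m,r+1)$, such that
\[
nf_n=\sum_{k=1}^n\tr(\beta_k\gamma_{n-k})
\]
and, for $n\ge1$,
\begin{align}
(w+1-n)M^{12}_n-\beta_nE&=\sum_{k=1}^{n-1}\bigl(\beta_kM^{22}_{n-k}-M^{11}_{n-k}\beta_k\bigr),\label{R1}\\
(n-1)M^{11}_n&=-\sum_{k=1}^{n}\bigl(\beta_kM^{21}_{n-k}+M^{12}_k\gamma_{n-k}\bigr),\label{R2}\\
nM^{22}_n&=\sum_{k=1}^{n}\bigl(\gamma_{n-k}M^{12}_k+M^{21}_{n-k}\beta_k\bigr),\label{R3}\\
(w+n)M^{21}_n+E\gamma_n&=\sum_{k=1}^{n}\bigl(\gamma_{n-k}M^{11}_k-M^{22}_k\gamma_{n-k}\bigr).\label{R4}
\end{align}
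These relations determine all the matrices from $\gamma_0=\bq\bp$, $\beta_1=G(0)\bb_1\bb_1^T$ and
\begin{equation}\label{init}
\begin{pmatrix}M_1^{11}&M_1^{12}\\ M_0^{21}&M_0^{22}\end{pmatrix}
=\begin{pmatrix}NS+\frac{N-G(0)D}{w}\,\bb_1\bp&G(0)D\,\bb_1\bb_e^T/q_e\\ -D\,\bb_1\bp&E\end{pmatrix}.
\end{equation}
\end{thm}

Thus, for fixed $m,r,d,e$, the numbers $f_1,\dots,f_n$ are computed in $O(n^2)$ operations in $\KK$.

\subsection*{Comparison with earlier work}
The equations of \cite{Bon} are produced for each $d$ by substitutions between the KP hierarchy and the Virasoro constraints. For $d=3$ they have orders $5$ and $3$, and for $d=4$ they have orders $7$, $5$ and $5$. By Theorem~\ref{thm:main}, one equation of order $4$, respectively $6$, suffices, and this is optimal. Theorem~\ref{thm:rec} replaces the substitutions by one quadratic formula valid for all the models. It involves no shift of the weights, unlike the equation of \cite{Louf}, which on the other hand needs no bound on the degrees.

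We use neither KP nor Virasoro. Our starting point is the discrete Riemann--Hilbert method of Borodin and Deift, presented in \cite{Bor00} and used to derive Lax pairs in \cite{Bor03}. Sections~\ref{sec:hooks} and~\ref{sec:system} adapt it to formal series. For $d=e=1$ our kernel is of the type introduced by Borodin and Olshanski \cite{BO}. Isomonodromic systems for one- and two-matrix integrals, which correspond to some of the models above with integer vertex weights, are due to Bertola, Eynard and Harnad \cite{BEH03,BEH06}. The dimension count of Section~\ref{sec:upper} is in the spirit of the moduli spaces of Arinkin and Borodin \cite{AB}. Lower bounds on the order are classical for the six Painlev\'e equations (see \cite{NP}), but we know of none for these generating series with general degree bounds.

\subsection*{Plan}
Section~\ref{sec:hooks} writes $\tau$ as a determinant. Section~\ref{sec:system} derives the differential system and Theorem~\ref{thm:rec}. The two inequalities of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

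\section{Hook expansion of the tau function}\label{sec:hooks}

Write $p(x)=\sum p_ix^i$, $q(x)=\sum q_jx^j$ and $H(x)=\exp(\sum p_ix^i/i)=\sum h_n(p)x^n$. For $a,b\ge0$ let
\begin{align*}
\eta_a&=C(a)\cdots C(1)\bb_1,&\epsilon_b&=\bp\,C(-1)\cdots C(-b),\\
\tilde\eta_a&=\bb_1^T\tC(1)\cdots\tC(a),&\tilde\epsilon_b&=\tC(-b)\cdots\tC(-1)\bq .
\end{align*}

\begin{lemma}\label{lem:hook}
We have $\eta_a=(h_a(p),\dots,h_{a-d+1}(p))^T$ and, in Frobenius notation,
\[
(-1)^bs_{(a|b)}(p)=\frac{\epsilon_b\eta_a}{a+b+1},\qquad(-1)^bs_{(a|b)}(q)=\frac{\tilde\eta_a\tilde\epsilon_b}{a+b+1}.
\]
\end{lemma}

\begin{proof}
The equation $xH'=p(x)H$ gives $\sum\eta_ax^a=(1-xS)^{-1}\bb_1H(x)$ and $\sum\epsilon_by^b=\bp(1-yS)^{-1}/H(y)$. The first identity proves the first claim. Apply $x\partial_x+y\partial_y$ to the classical formula \cite[I.3]{Mac}
\[
H(x)/H(y)=1+(x-y)\sum_{a,b}(-1)^bs_{(a|b)}(p)x^ay^b,
\]
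and use $(p(x)-p(y))/(x-y)=\bp(1-yS)^{-1}(1-xS)^{-1}\bb_1$. This gives the formula for $p$. The formula for $q$ is its transpose.
\end{proof}

Put $\rho_a=t^{a+1}G(0)\cdots G(a)$ and $\rho'_b=t^bG(-1)\cdots G(-b)$. For $x\in\mathbb Z$ define columns $\phi_x$ and rows $\psi_x$ of length $d+e$ by
\[
\phi_{a+1}=\rho_a\binom{\eta_a}{0},\quad\psi_{a+1}=(0,\tilde\eta_a),\qquad
\phi_{-b}=\rho'_b\binom{0}{\tilde\epsilon_b},\quad\psi_{-b}=(\epsilon_b,0).
\]
Let $K_{xy}=\psi_y\phi_x/(x-y)$ for $x\neq y$, and $K_{xx}=0$. This entry vanishes unless exactly one of $x,y$ is positive. Row $x$ of $K$ is proportional to $t^{|x|}$, and $K^2=O(t)$. So $\det(1-K)$ and $R=(1-K)^{-1}$ are defined $t$-adically.

Let $\lambda=(a_1,\dots,a_s|b_1,\dots,b_s)$. By Lemma~\ref{lem:hook} and Giambelli's formula $s_\lambda=\det(s_{(a_i|b_j)})$, the principal minor of $-K$ on $\{a_i+1\}\cup\{-b_j\}$ is the term of $\lambda$ in \eqref{tau}. All other principal minors vanish. Hence $\tau=\det(1-K)$.

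Now set $\Phi_x=\sum_yR_{xy}\phi_y=O(t^{|x|})$ and
\[
Y(w)=1+\sum_{x\in\mathbb Z}\frac{\Phi_x\psi_x}{w-x}=1+\frac{Y_1}{w}+\frac{Y_2}{w^2}+\cdots .
\]
Each coefficient of $Y$ in $t$ is rational in $w$. Statements about poles and expansions in $w$ are meant coefficientwise. Superscripts denote blocks for the splitting $d+e$, and $\Pi=\diag(1_d,0_e)$. Let $W_x=\phi_x\psi_x$, so that $W_x^2=0$, and let $J_x(w)=1+W_x/(w-x)$.

\begin{prop}\label{prop:Y}
The matrix $YJ_x^{-1}$ is regular at $w=x$ for every $x\in\mathbb Z$. Moreover $\det Y=1$ and $\theta F=-\tr Y_1^{11}$.
\end{prop}

\begin{proof}
Write $Y=\Phi_x\psi_x/(w-x)+Y^{\rm reg}$. Since $\psi_x\phi_x=0$, the polar part of $YJ_x^{-1}$ at $x$ is $(\Phi_x-Y^{\rm reg}(x)\phi_x)\psi_x/(w-x)$. It vanishes because $Y^{\rm reg}(x)\phi_x=\phi_x+\sum_yK_{xy}\Phi_y=\Phi_x$. As $\det J_x=1$, the function $\det Y$ has no pole, so it equals its value $1$ at infinity. Finally, $\theta K_{xy}=|x|K_{xy}$ and $KR=RK$ give
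\[
-\theta F=\sum_x|x|(KR)_{xx}=\sum_{x>0\ge y}(x-y)K_{xy}R_{yx}=\sum_{y\le0}\psi_y\Phi_y=\tr Y_1^{11}.\qedhere
\]
\end{proof}

\section{A differential system and its recurrences}\label{sec:system}

\subsection{The Lax pair}
Let $\beta=Y_1^{12}$, $\gamma=Y_1^{21}$ and
\begin{gather*}
B(w)=w\Pi+[Y_1,\Pi]=\begin{pmatrix}w&-\beta\\ \gamma&0\end{pmatrix},\qquad \Lambda(w)=\begin{pmatrix}tNC&0\\0&E\end{pmatrix},\\
M(w)=Y(w+1)\Lambda(w)Y(w)^{-1}.
\end{gather*}

\begin{prop}\label{prop:lax}
The matrix $M$ is polynomial in $w$, of degree at most $\max(m,r+1)$, and
\begin{equation}\label{lax}
\theta Y=BY-wY\Pi,\qquad\theta M=B(w+1)M-MB(w),\qquad\theta^2F=\tr(\beta\gamma).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Y}, $M$ is regular at $x\in\mathbb Z$ as soon as $J_{x+1}(w+1)\Lambda(w)J_x(w)^{-1}$ is. For $x\ne0$, the recursions defining $\eta,\tilde\eta,\epsilon,\tilde\epsilon$ say that $W_{x+1}\Lambda(x)=\Lambda(x)W_x$. Also $W_{x+1}\Lambda(w)W_x=0$, because of the block shapes. So there is no pole. For $x=0$, the identities $\tC^{-1}\bq=w\bb_1$ and $\bb_1^T\tC^{-1}=w\bb_e^T/q_e$ show that
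\begin{equation}\label{zero}
J_1(w+1)\Lambda J_0^{-1}=
\begin{pmatrix}1&tG(0)\bb_1\bb_1^T/w\\0&1\end{pmatrix}\Lambda\begin{pmatrix}1&0\\-\bq\bp/w&1\end{pmatrix}
\end{equation}
is the right side of \eqref{init} with its first block row multiplied by $t$. This is a polynomial. Thus $M$ has no pole, and its degree is at most that of $\Lambda$.

Next, $\theta W_x=x[\Pi,W_x]$, so $(\theta J_x+wJ_x\Pi)J_x^{-1}=w\Pi-[\Pi,W_x]$ has no pole. Therefore $(\theta Y+wY\Pi)Y^{-1}$ is a polynomial, and expanding at infinity identifies it with $B$. This is the first equation. The second follows from it, since $\theta\Lambda=\Pi\Lambda=\Lambda\Pi$. The first equation also reads
\begin{equation}\label{Yk}
\theta Y_k=[\Pi,Y_{k+1}]+[Y_1,\Pi]Y_k .
\end{equation}
In particular $\theta Y_1^{11}=-\beta\gamma$, which gives the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $\beta_n,\gamma_n,M_n^{ij}$ be the coefficients of $t^n$ in $\beta,\gamma,M^{ij}$. By the definition of $Y$,
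\[
Y=J_0+O(t),\qquad Y^{12}=tG(0)\bb_1\bb_1^T/(w-1)+O(t^2).
\]
This gives $\gamma_0$, $\beta_0=0$ and $\beta_1$. It also shows that $M$ agrees with \eqref{zero} modulo $t^2$ in the first block row and modulo $t$ in the second. Hence \eqref{init} holds and $M_0^{11}=M_0^{12}=0$. Equations \eqref{R1}--\eqref{R4} are the four blocks of the second equation in \eqref{lax}, and the formula for $f_n$ is the third.

To solve them, go through the four equations in order for each $n$, skipping the first two when $n=1$. Setting $w=n-1$ in \eqref{R1} gives $\beta_n$, and division by $w+1-n$ then gives $M_n^{12}$. Equations \eqref{R2} and \eqref{R3} give $M_n^{11}$ and $M_n^{22}$. Setting $w=-n$ in \eqref{R4} gives $\gamma_n$, and division by $w+n$ gives $M_n^{21}$.
\end{proof}

\subsection{Example: bipartite quadrangulations}
Take $N=(w+u_1)(w+u_2)$, $D=1$, $\bp=(0,z)$ and $\bq=(1)$, so that $E=w$. Then $\gamma_0=(0,z)$ and $\beta_1=(u_1u_2,0)^T$. The recurrences give $M_1^{22}=0$, $\gamma_1=(-zN(-1),0)$ and $\beta_2=(0,u_1u_2N(1))^T$. Hence $f_2=zu_1u_2(u_1+u_2)$, which counts the two rooted paths with two edges.

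\section{The upper bound}\label{sec:upper}

Let $L\subset\KK((t))$ be the field generated over $\KK(t)$ by the entries of all the $Y_k$. It contains the coefficients of $M$. We bound the space of its derivations by an index computation over $\Bbbk=L((1/w))$.

\subsection{Degrees and indices}\label{sec:degrees}
For $V=\Bbbk^n$ let $V_+=L[w]^n$ and $V_-=w^{-1}L[[1/w]]^n$. We equip $V$ with a degree of the form $\max_i(\deg X_i+c_i)$, with $c_i\in\QQ$, and consider $L$-linear operators $T$ that raise degrees by a bounded amount. The index $\ind T$ is $\dim\ker-\dim\operatorname{coker}$ for the induced map $V_-\to V/V_+\simeq V_-$, when both dimensions are finite. We use three standard facts.
\begin{enumerate}
\item[(I1)] The index is additive under composition. Indeed, the induced maps compose up to finite rank.
\item[(I2)] A $\Bbbk$-linear automorphism has index $\deg\det T$.
\item[(I3)] Suppose that $T$ does not raise degrees and is bijective on all but finitely many graded pieces $V_{\le s}/V_{<s}$. By successive approximation, $T$ is an automorphism of $V_{\le s}$ for all $s\ll0$, so $\ind T=0$. Also, $\dim\ker T$ is at most the total dimension of the graded kernels.
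\end{enumerate}
For example, the shift $w\mapsto w+1$ has index $0$.

Give $\Bbbk^d$ the degree $\max_i(\deg X_i-i/d)$, give $\Bbbk^e$ the degree $\max_j(\deg X_j+j/e)$, and give matrices the corresponding operator degree. Then $C$ lowers every degree by exactly $1/d$, and $\tC$ by exactly $1/e$.

The eigenvalues of $C(w)$ are the numbers $1/\xi$ with $p(\xi)=w$, and the eigenvectors are $(\xi,\dots,\xi^d)^T$. The leading terms of the $\xi$'s are the $d$ distinct roots $(w/p_d)^{1/d}$. By the Vandermonde determinant, the eigenvectors form an \emph{orthogonal} basis, meaning that the degree of a linear combination is the largest degree of its terms. The same holds for $\tC$, by transposition, with $q(\tilde\xi)=w$.

From now on $V=\Mat_{d+e}(\Bbbk)$ and
\[
\Delta X=X(w+1)M(w)-M(w)X(w).
\]

\begin{lemma}\label{lem:index}
We have $\ind\Delta=md^2+re^2+2\nu$, and $\Delta V_-$ contains all elements of sufficiently low degree. The kernel of $\Delta$ consists of the matrices $Y\diag(c1_d,c'1_e)Y^{-1}$ with $c,c'\in L$.
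\end{lemma}

\begin{proof}
Multiplication by $Y(w)$ or $Y(w+1)$ preserves $V_-$ and has index $0$. Putting $X=YZY^{-1}$, we may therefore replace $M$ by $\Lambda$. The operator then acts separately on the four blocks.

\emph{Off-diagonal blocks.} On the block $12$ the operator is $T_1-T_2$, where $T_1Z=Z(w+1)E$ and $T_2Z=tNCZ$. These two maps are bijective and raise degrees by exactly $r+1/e$ and $m-1/d$. Their indices are $rde+d$ and $mde-e$. Factor out the one that raises degrees more. The remaining factor is the identity on graded pieces, up to sign. In case of a tie, it acts on each graded piece as $1-tT'$ with $T'$ a matrix over $\KK$, which is invertible because $t$ is transcendental over $\KK$. So this block is injective, of index $\max(rde+d,mde-e)=\nu+d$. The block $21$ is treated in the same way, with the same result.

\emph{Diagonal blocks.} On the block $11$ the operator is $Z\mapsto tN\,(TZ)\,C$, where
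\[
TZ=(Z-CZC^{-1})+(Z(w+1)-Z).
\]
The second bracket lowers degrees by at least $1$, and equals $\partial_wZ$ up to terms of degree at most $\deg Z-2$. Split $\Mat_d(\Bbbk)=\mathcal Z\oplus\mathcal Z'$, where $\mathcal Z=\Bbbk[C]$ and $\mathcal Z'=[C,\Mat_d(\Bbbk)]$. These are the diagonal and the off-diagonal matrices in the eigenbasis of $C$, so the sum is orthogonal. The first bracket vanishes on $\mathcal Z$. It preserves $\mathcal Z'$ and the degrees in $\mathcal Z'$, since $\deg(1-\xi'/\xi)=0$ for distinct roots $\xi,\xi'$.

Let $U$ be multiplication by $w$ on $\mathcal Z$ and the identity on $\mathcal Z'$. It has index $d$, and $TU$ does not raise degrees. The graded piece of $\mathcal Z$ of degree $-j/d$ is spanned by $C^j$. The $\mathcal Z$-component of $\partial_w(wC^j)$ is obtained by differentiating the eigenvalues $w\xi^{-j}$, so its leading term is $(1-j/d)C^j$. Hence $TU$ is block triangular on each graded piece. It is bijective there except for $j=d$, where its kernel has dimension one. By (I3), $\ind T=-d$ and $\ker T$ consists of the scalars $L$.

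The block $11$ therefore has index $md^2-d-d$. The same argument with $\tC^{-1}$ in place of $C$ gives $re^2-e+e$ for the block $22$. The four indices add up to the stated value. Finally, each block is a product of invertible matrix multiplications, shifts, $U^{-1}$ or its analogue, and operators as in (I3). This proves the claim about low degrees.
\end{proof}

\subsection{The tangent space}
The matrix $Y$ is regular and invertible outside $\mathbb Z$. So $M(x)$ has the same corank as $\Lambda(x)$ at the roots $x$ of $ND$, namely $d$ at $-u_i$ and $e$ at $-v_j$. Let
\[
\mathcal P=\{A\in V_+:\ A(x)\ker M(x)\subset\operatorname{im}M(x)\text{ for every root $x$ of }ND\}.
\]
This space has codimension $md^2+re^2$ in $V_+$ and contains $V_+M+MV_+$.

\begin{lemma}\label{lem:tangent}
The space $\mathcal T=\{X\in V_-:\Delta X\in\mathcal P\}$ has dimension at most $2\nu+1$ over $L$.
\end{lemma}

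\begin{proof}
It is the kernel of $\Delta:V_-\to V/\mathcal P$, a map of index $2\nu$ by Lemma~\ref{lem:index}. We show that the cokernel has dimension at most $1$.

The pairing $\langle A,Q\rangle=[w^{-1}]\tr(AQ)$ is invariant under the shift, and satisfies $V_+^\perp=V_+$ and $V_-^\perp=V_-$. A linear form that vanishes on $\Delta V_-+\mathcal P$ vanishes in low degrees, so it is $\langle\cdot,Q\rangle$ for some $Q\in V$. Orthogonality to $V_+M+MV_+$ means that $MQ$ and $QM$ are polynomials. Orthogonality to $\Delta V_-$ means that $(MQ)(w-1)-QM\in V_-$, so this polynomial is zero. Thus $A=QM$ satisfies $A(w+1)=MQ$, and $\Delta A=0$.

By Lemma~\ref{lem:index}, $A=Y\diag(c1_d,c'1_e)Y^{-1}$. Being a polynomial, $A$ equals its value $\diag(c1_d,c'1_e)$ at infinity, which therefore commutes with $Y$. Since $\beta\ne0$, we get $c=c'$. Hence $Q\in L\,M^{-1}$.
\end{proof}

\begin{prop}\label{prop:upper}
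We have $\ord(\theta F)\le2\nu$.
\end{prop}

\begin{proof}
Let $\delta$ be a derivation of $L$ that vanishes on $\KK(t)$, and put $X_\delta=(\delta Y)Y^{-1}\in V_-$. Then $\Delta X_\delta=\delta M$. At a root $x$ of $ND$, the equation $M(x)z=0$ implies $(\delta M)(x)z=-M(x)\delta z$. So $X_\delta\in\mathcal T$. The non-zero matrix $X_*=[\Pi,Y]Y^{-1}$ also lies in $\mathcal T$, because $\Delta X_*=[\Pi,M]$.

By Proposition~\ref{prop:Y} and \eqref{Yk}, each $\theta^jF$ with $j\ge1$ is a polynomial in the entries of the $Y_k$ that is invariant under conjugation by $\diag(c1_d,1_e)$. Its differential, evaluated on $XY$, is a linear form $l_j(X)$ on $\mathcal T$. It satisfies $l_j(X_\delta)=\delta(\theta^jF)$ and $l_j(X_*)=0$.

Suppose that $\theta F,\dots,\theta^{2\nu+1}F$ are algebraically independent over $\KK(t)$. The partial derivatives with respect to them extend to derivations of $L$. So $l_1,\dots,l_{2\nu+1}$ are linearly independent on $\mathcal T/LX_*$, which contradicts Lemma~\ref{lem:tangent}.
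\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Strategy}\label{sec:strategy}
Let $y$ be a series of finite order $n$, and let $P(t,y_0,\dots,y_n)$ be its irreducible equation of order $n$, which is unique up to a constant. The \emph{linearized operator}
\[
\cL=\sum_{i=0}^n\frac{\partial P}{\partial y_i}(t,y,\dots,\theta^ny)\,\theta^i=\sum_{s\ge s_0}t^s\cL_s(\theta),\qquad I:=\cL_{s_0}\ne0,
\]
has order exactly $n$. We will exhibit enough local exponents of $\cL$ at $t=0$, using two general remarks.

\emph{Specialization.} If the coefficients of $y$ are regular at $z=0$ for some parameter $z$, then $\ord(y|_{z=0})\le\ord y$. Indeed, one can normalize $P$ so that it is regular and non-zero at $z=0$. Rescaling $t$ by $1/u_i$ and setting $1/u_i=0$ removes the factor $w+u_i$ from $G$. A factor $w+v_j$ is removed similarly. It is therefore enough to prove that
\[
\ord(\theta F)\ge2(mde-d-e)\ \text{ if }r=0,\qquad\ord(\theta F)\ge2rde\ \text{ if }m=0 .
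\]

\emph{Symmetry.} Transposing $\lambda$ in \eqref{tau} shows that $F$ is fixed by the involution
\[
\iota:(u,v,p,q,t)\mapsto(-u,-v,-p,-q,(-1)^{m-r}t).
\]
If such a substitution fixes $y$ up to sign, then it multiplies $\cL$ by a constant, by uniqueness of $P$.

\subsection{Polynomial weights}\label{sec:irregular}
Assume $r=0$ and $\nu=mde-d-e>0$, so that $m\ge1$. Put $\kappa=m-1/d-1/e>0$. By the symmetry between $p$ and $q$, we may assume $d\ge e$.

Let $y=[u_1^1]\,\theta^2F$. Since $u_1$ divides $F$, specialization gives $\ord y\le\ord(\theta F)$. From now on $u_1=0$, and $u_1$ is dropped from $\KK$. Only hooks contribute to $y$, and Lemma~\ref{lem:hook} gives $y=tN'(0)\tr(\beta^\circ\gamma^\circ)$, where
\[
\beta^\circ=\sum_{a\ge0}t^aN(1)\cdots N(a)\,\eta_a\tilde\eta_a,\qquad\gamma^\circ=\sum_{b\ge0}t^bN(-1)\cdots N(-b)\,\tilde\epsilon_b\epsilon_b .
\]
The entries of these two series are D-finite. More precisely, the operators $\mathcal Q(w)X=w^2NCX\tC$ and $\mathcal Q'(w)X=w^2N\tC XC$ are polynomial in $w$, and
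\begin{equation}\label{lin}
\theta^2\beta^\circ=t\,\mathcal Q(\theta+1)\beta^\circ,\qquad\theta^2\gamma^\circ=t\,\mathcal Q'(-\theta-1)\gamma^\circ .
\end{equation}

Let $\cK$ be the field of Puiseux series in $t$ over $\overline\KK$. We recall the formal classification of differential modules over $\cK$ \cite[Ch.~3]{PS}. Every composition factor of a finite-dimensional module has rank one and occurs as a quotient of the module. The rank-one modules $\cK\mathbf x$, with $\theta\mathbf x=\alpha\mathbf x$, are classified by $\alpha$ modulo $\QQ$ and modulo series vanishing at $t=0$. We call these classes the \emph{exponents} of the module. The operator $\cL$ of $y$ defines a module $\cK[\theta]/\cK[\theta]\cL$ with at most $\ord y$ exponents. It is regular singular if and only if no exponent has a pole.

\begin{lemma}\label{lem:div}
Some exponent of $\cL$ has a pole.
\end{lemma}

\begin{proof}
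By Malgrange's theorem \cite{Mal}, a complex formal power series solution of an algebraic differential equation converges if the linearized operator along it has full order and is regular singular. Give the parameters algebraically independent real values larger than $1$. It suffices to show that $y$ diverges.

By \eqref{perm}, $n!\,[t^n]y$ is at least the number of factorizations in which $\sigma_1$ is an $n$-cycle and the cycles of $\pi,\pi'$ obey the degree bounds. Suppose $m\ge2$ and $de\mid n$. Choose $\sigma_1$ and $\sigma_3,\dots,\sigma_m$ freely, $\pi$ with all cycles of length $d$, and $\pi'$ with all cycles of length $e$. These choices determine $\sigma_2$, and there are at least $c^n(n!)^{1+\kappa}$ of them for some $c>0$.

If $m=1$, then $d\ge3$ and $e\ge2$, so $y$ counts in particular rooted one-vertex triangulations. In genus $g$ they have size $n=12g-6$, and their number is $2(6g-3)!/(12^gg!(3g-2)!)$ by \cite{WL}. In both cases the growth is faster than exponential.
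\end{proof}

\begin{lemma}\label{lem:saddle}
Let $\alpha$ be an exponent of $\cL$ with a pole. Then one of the equations \eqref{lin} has a non-zero solution $X\mathbf x$, where $X$ is a matrix over $\cK$ and $\theta\mathbf x=\alpha\mathbf x$. For the first equation, there are $\xi,\tilde\xi\in\cK$ such that
\begin{equation}\label{saddle}
p(\xi)=q(\tilde\xi)=\alpha,\qquad t\alpha^m=\xi\tilde\xi\,(1+O(1/\alpha)).
\end{equation}
For the second equation, the same holds with $-\alpha$ in place of $\alpha$.
\end{lemma}

\begin{proof}
Let $L_0\subset L_1$ be the differential fields generated over $\KK(t)$ by $y$ and by the entries of $\beta^\circ,\gamma^\circ$, respectively. The module of $\cL$ is the module of K\"ahler differentials $\cK\otimes\Omega_{L_0/\KK(t)}$, generated by $\mathrm dy$. In characteristic zero it embeds in $\cK\otimes\Omega_{L_1/\KK(t)}$, which has finite dimension. So the latter maps onto $\cK\mathbf x$. It is generated by the entries of $\mathrm d\beta^\circ$ and $\mathrm d\gamma^\circ$, and these satisfy \eqref{lin}. This proves the first claim.

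Consider the first equation, which reads $(\theta+\alpha)^2X=t\mathcal Q(\theta+\alpha+1)X$. Let $\deg$ be the multiple of the $t$-adic valuation for which $\deg\alpha=1$, and use the matrix degrees of Section~\ref{sec:degrees} with $w=\alpha$. The derivation $\theta$ does not raise degrees. Each monomial in $w$ of $\mathcal Q(w)$, evaluated at $\alpha$, raises them by at most $\kappa+2$. Therefore
\[
\deg\bigl(X-t\alpha^mC(\alpha)X\tC(\alpha)\bigr)\le\deg X-1+\max(0,\kappa+\deg t).
\]
Expand $X$ in the orthogonal eigenbasis of $X\mapsto C(\alpha)X\tC(\alpha)$ and pick a term of top degree. The corresponding eigenvalue $z=t\alpha^m/(\xi\tilde\xi)$ of $X\mapsto t\alpha^mC(\alpha)X\tC(\alpha)$ has degree $\kappa+\deg t$, so $\deg(1-z)\le-1+\max(0,\deg z)$. This forces $z=1+O(1/\alpha)$. The second equation is treated identically.
\end{proof}

\begin{prop}\label{prop:poly}
The operator $\cL$ has at least $2\nu$ exponents. Hence $\ord(\theta F)\ge2\nu$.
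\end{prop}

\begin{proof}
The set of exponents is stable under $\operatorname{Gal}(\overline\KK/\KK)$, acting on coefficients, and under any extension of $\iota$ to $\cK$.

\emph{Case $d\ge2$.} The leading terms of a solution of \eqref{saddle} satisfy
\[
\alpha_0=p_d\xi_0^d=q_e\tilde\xi_0^e,\qquad\tilde\xi_0=t\alpha_0^m/\xi_0,\qquad\xi_0^\nu=p_d^{1-me}q_e^{-1}t^{-e}.
\]
There are $\nu$ possible values of $\xi_0$. They are Galois conjugate, by Eisenstein's criterion in $1/q_e$.

Write $\alpha=\alpha_0(1+\varepsilon)$. Inverting $p$ at infinity gives $\xi=a\,\chi(1/a)$ with $a=\xi_0(1+\varepsilon)^{1/d}$. Here $\chi(x)=1-\frac{p_{d-1}}{dp_d}x+\cdots$ has coefficients polynomial in the $p_i/p_d$. Likewise $\tilde\xi=\tilde a\,\tilde\chi(1/\tilde a)$. Then \eqref{saddle} becomes
\[
(1+\varepsilon)^\kappa=\chi(1/a)\tilde\chi(1/\tilde a)+O(1/\alpha_0).
\]
By the formal implicit function theorem, $\varepsilon=\Upsilon(1/\xi_0,1/\tilde\xi_0)+O(1/\alpha_0)$. The power series $\Upsilon$ does not depend on $\xi_0$, and its coefficients lie in $\QQ[p_i/p_d,q_j/q_e]$.

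So the polar part of $\alpha$ is a Galois-equivariant function $\alpha^*(\xi_0)$ of $\xi_0$. View it as a polynomial in the $p_i$ with $i<d$ and the $q_j$ with $j<e$. Its constant term is $\alpha_0$. Its coefficient of the monomial $p_{d-1}$ is $-\alpha_0/(\kappa dp_d\xi_0)$, which does have a pole since $d\ge2$. From $\pm\alpha^*(\xi_0)$ one therefore recovers $\xi_0$, as a ratio of these two coefficients, and then the sign, from $\alpha_0=p_d\xi_0^d$. Thus the $2\nu$ polar parts $\pm\alpha^*(\xi_0)$ are distinct.

By Lemmas~\ref{lem:div} and~\ref{lem:saddle}, one of them is the polar part of an exponent. Galois conjugation yields all those of the same sign. If $\alpha$ satisfies \eqref{saddle}, then so does $-\iota\alpha$. Hence $\iota$ yields those of the opposite sign.

\emph{Case $d=e=1$.} Here $\nu=m-2$ and $m\ge3$. The matrix $X$ of Lemma~\ref{lem:saddle} is a scalar, and we can take $X=1$ by changing $\alpha$ within its class. We have
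\[
(\theta+\alpha)^k1=\alpha^k+\tbinom k2\alpha^{k-2}\theta\alpha+O(\alpha^{k-2}),\qquad\theta\alpha/\alpha=-1/\nu+o(1).
\]
Substituting in \eqref{lin} shows that the class of $\alpha$ is one of
\[
\pm\bigl(\alpha_0-(u_2+\dots+u_m)/\nu\bigr),\qquad\alpha_0^\nu=1/(p_1q_1t).
\]
These $2\nu$ classes are distinct. As before, the Galois group and $\iota$ permute them transitively, and one of them occurs.
\end{proof}

When $m=1$ and $e=2$, the whole argument applies unchanged with $q_1=0$, and $q_2$ then only rescales $t$. Together with the specialized upper bound, this gives the order $2d-4$ for general maps.

\subsection{Weights with poles}
Assume $m=0$ and $r\ge1$, and let $y=\theta F$. Write $v=v_1$, and let $\KK_0$ be the field generated by the other parameters. Here the exponents come from the poles of $y$ in $v$.

Let $k$ be a positive integer. A partition with a cell of content $k$ has size at least $k+1$, and one with two such cells has size at least $2k+4$. So, modulo $t^{2k+2}$,
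\begin{equation}\label{res}
y\equiv y^{\rm reg}+\frac{z_k}{v+k},\qquad z_k=\sum_{j=0}^kc_j(k)\,t^{k+1+j},
\end{equation}
where $y^{\rm reg}$ is regular at $v=-k$ and $c_j(k)\in\KK_0$.

\begin{lemma}\label{lem:indep}
The sequences $c_0(k),\dots,c_{de-1}(k)$, considered for large $k$, are linearly independent over $\KK_0(k)$.
\end{lemma}

\begin{proof}
Removing the factors $w+v_2,\dots,w+v_r$ as in Section~\ref{sec:strategy} turns a non-trivial relation into a non-trivial relation. So we may assume $r=1$. We may also replace $\theta F$ by $F$, which divides $c_j(k)$ by $k+1+j$.

\emph{Step 1: the $de$ entries of $\eta_{k+1}\tilde\eta_{k+1}$ are linearly independent over $\KK_0(k)$.} If $d$ consecutive polynomials $h_n(p)$ with $n\geq1$ vanish at a point of $\mathbb C^d$, then the recurrence $nh_n=\sum p_ih_{n-i}$ makes $H$ a polynomial, so that point is $0$. These weighted homogeneous polynomials therefore form a regular sequence, and their syzygies are generated by the Koszul ones. In particular, for large $k$ the entries of $\eta_{k+1}$ have no non-zero syzygy of bounded degree in $p$.

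Now take a relation with coefficients in $\QQ[k,p,q]$ and fix a large $k$. Apply this observation first in $p$ and then in $q$. The coefficients vanish for all large $k$, hence identically.

\emph{Step 2: a formula for $c_j(k)$.} For fixed $j$ and large $k$, the partitions that contribute to the residue are $(k+1+i,\mu)$ with $i+|\mu|\le j$. The first row contributes the residue $(-1)^k/(k!\,i!)$. The contents of the other cells are those of $\mu$, lowered by $1$.

Write $p-[X]=(p_i-X^i)_{i\ge1}$. Expanding the Jacobi--Trudi determinant along its first row shows that $s_{(n,\mu)}(p)$ is obtained from $s_\mu(p-[X])$ by replacing $X^a$ with $h_{n+a}(p)$. Let $F(v;p,q)$ be the series \eqref{tau} with all power sums free. Since the residue of $F$ is the residue of $\tau$ divided by $\tau$ to this order, $(-1)^kk!\,c_j(k)$ is obtained from
\[
\Gamma_j=[t^j]\exp\Bigl(tX\tilde X+F(-k-1;p-[X],q-[\tilde X])-F(-k;p,q)\Bigr)
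\]
by replacing $X^a\tilde X^b$ with $h_{k+1+a}(p)h_{k+1+b}(q)$.

We have $h_{k+1+a}(p)=\bb_1^TC(k+1+a)\cdots C(k+2)\eta_{k+1}$, and similarly for $q$. So $(-1)^kk!\,c_j(k)$ is a linear form $B_j$, with coefficients in $\QQ(k)[p,q]$, applied to $\eta_{k+1}\otimes\tilde\eta_{k+1}^T$. By Step 1, it remains to prove that $B_0,\dots,B_{de-1}$ are linearly independent.

\emph{Step 3: a limit.} In the coefficients of $B_j$, replace $(p,q)$ by $(kp,kq)$ and let $k\to\infty$. Then $C(k+a)\to C(1)$ and $\tC(k+b)\to\tC(1)$.

By \cite{GGN}, the coefficient of $t^nv^{-n-s}p_\lambda q_\mu$ in the expansion of $F$ at $v=\infty$ counts, up to sign and normalization, transitive monotone factorizations with $s$ transpositions. By the Riemann--Hurwitz formula it vanishes unless $s\ge\ell(\lambda)+\ell(\mu)-2$. So the coefficient of $t^n$ in each of the two terms $F$ in $\Gamma_j$ is $O(k^{2-n})$, and in their difference it is $O(k^{1-n})$. Only $n=1$ survives. From $[t]F=p_1q_1/v$ we find
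\[
\Gamma_j\to\frac{\bigl((X+p_1)(\tilde X+q_1)\bigr)^j}{j!},\qquad B_j\to\frac{(\bb_1\otimes\bb_1)^T\,\Theta^j}{j!},
\]
where $\Theta=(C(1)+p_1)\otimes(\tC(1)^T+q_1)$.

The eigenvalues of $C(1)$ are the roots of $X^d-p_1X^{d-1}-\dots-p_d$. They are algebraically independent and their sum is $p_1$, so they remain independent after adding $p_1$ to each. The same holds for $\tC(1)$. Hence $\Theta$ has $de$ distinct eigenvalues. Its eigenvectors have a non-zero first coordinate, by Section~\ref{sec:degrees}. The limits of $B_0,\dots,B_{de-1}$ are thus independent by the Vandermonde determinant, and so are the $B_j$.
\end{proof}

\begin{prop}\label{prop:poles}
The polynomial $I$ vanishes at $j\pm v_i$ for all $1\le j\le de$ and $1\le i\le r$. Hence $\ord(\theta F)\ge2rde$.
\end{prop}

\begin{proof}
Take the coefficients of $P$ to be polynomial in $v$, and substitute \eqref{res} in $P$. Terms quadratic in $z_k$ are $O(t^{2k+2})$, and $y^{\rm reg}\equiv y$ modulo $t^{k+1}$. Taking the residue at $v=-k$ gives
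\[
\sum_{s\le k}t^s\cL_s(\theta)\big|_{v=-k}\,z_k\equiv0\pmod{t^{2k+2}}.
\]
Fix $0\le j<de$. For large $k$, the coefficient of $t^{k+1+s_0+j}$ reads
\[
\sum_{i=0}^{j}\cL_{s_0+j-i}(k+1+i)\big|_{v=-k}\;c_i(k)=0 .
\]
The coefficients of this relation belong to $\KK_0(k)$, so they vanish by Lemma~\ref{lem:indep}. For $i=j$ this says that $I(1+j-v)=0$. The set of roots of $I$ is stable under $\iota$ and under permutations of the $v_i$, which gives the other roots. Finally, $\deg I\le\ord y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives the upper bound. Propositions~\ref{prop:poly} and~\ref{prop:poles} give the lower bound, by the reduction of Section~\ref{sec:strategy}.

The single recurrence follows by an argument of Hurwitz \cite{Hur}. Let $y=\theta F$ and $y_{<n}=\sum_{j<n}f_jt^j$. By Taylor's formula,
\[
P(t,y_{<n},\dots,\theta^{2\nu}y_{<n})=-\cL(y-y_{<n})+O(t^{2n}).
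\]
For $n>s_0$, extracting the coefficient of $t^{n+s_0}$ gives
\[
I(n)f_n=-[t^{n+s_0}]\,P(t,y_{<n},\dots,\theta^{2\nu}y_{<n}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Arinkin and A.~Borodin, \emph{Moduli spaces of d-connections and difference Painlev\'e equations}, Duke Math. J. 134 (2006).

\bibitem{BEH03} M.~Bertola, B.~Eynard and J.~Harnad, \emph{Differential systems for biorthogonal polynomials appearing in 2-matrix models and the associated Riemann--Hilbert problem}, Comm. Math. Phys. 243 (2003).

\bibitem{BEH06} M.~Bertola, B.~Eynard and J.~Harnad, \emph{Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions}, Comm. Math. Phys. 263 (2006).

\bibitem{Bon} V.~Bonzom, \emph{Differential equations for bipartite maps with bounded face degrees}, arXiv:2608.10772.

\bibitem{Bor00} A.~Borodin, \emph{Riemann--Hilbert problem and the discrete Bessel kernel}, Int. Math. Res. Not. (2000), arXiv:math/9912093.

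\bibitem{Bor03} A.~Borodin, \emph{Discrete gap probabilities and discrete Painlev\'e equations}, Duke Math. J. 117 (2003).

\bibitem{BO} A.~Borodin and G.~Olshanski, \emph{Distributions on partitions, point processes, and the hypergeometric kernel}, Comm. Math. Phys. 211 (2000).

\bibitem{CC} S.~R.~Carrell and G.~Chapuy, \emph{Simple recurrence formulas to count maps on orientable surfaces}, J. Combin. Theory Ser. A 133 (2015).

\bibitem{GGN} I.~P.~Goulden, M.~Guay-Paquet and J.~Novak, \emph{Monotone Hurwitz numbers and the HCIZ integral}, Ann. Math. Blaise Pascal 21 (2014).

\bibitem{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{The KP hierarchy, branched covers, and triangulations}, Adv. Math. 219 (2008).

\bibitem{GH} M.~Guay-Paquet and J.~Harnad, \emph{Generating functions for weighted Hurwitz numbers}, J. Math. Phys. 58 (2017).

\bibitem{Hur} A.~Hurwitz, \emph{Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique}, Ann. Sci. \'Ec. Norm. Sup\'er. 6 (1889).

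\bibitem{KZ} M.~Kazarian and P.~Zograf, \emph{Virasoro constraints and topological recursion for Grothendieck's dessin counting}, Lett. Math. Phys. 105 (2015).

\bibitem{Louf} B.~Louf, \emph{Simple formulas for constellations and bipartite maps with prescribed degrees}, Canad. J. Math. 73 (2021).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mal} B.~Malgrange, \emph{Sur le th\'eor\`eme de Maillet}, Asymptotic Anal. 2 (1989).

\bibitem{NP} J.~Nagloo and A.~Pillay, \emph{On algebraic relations between solutions of a generic Painlev\'e equation}, arXiv:1112.2916.

\bibitem{OS} A.~Yu.~Orlov and D.~M.~Scherbin, \emph{Hypergeometric solutions of soliton equations}, Theoret. Math. Phys. 128 (2001).

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

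\bibitem{WL} T.~R.~S.~Walsh and A.~B.~Lehman, \emph{Counting rooted maps by genus I}, J. Combin. Theory Ser. B 13 (1972).

\end{thebibliography}

\end{document}
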